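# Complex Euler Fields: A Classification Beyond the Trkalian Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Townsend showed that a field $c=e^{ig}\nabla F$, with $g$ real and $\nabla\times c=c$, is planar or spherical. We drop the Trkalian equation and ask that $\mathrm{Re}(e^{i\varphi}c)$ be a steady Euler flow of nonzero helicity for every constant $\varphi$. We prove two complete local classifications, each containing theirs. If $c$ satisfies the Helmholtz equation, $g$ may be complex and there are seven classes, all giving exact Navier–Stokes solutions. Some of these are not Beltrami and have no continuous symmetry. If instead $g$ is real and $c$ is tangent to its level surfaces, there are five classes, and the surfaces are planes, spheres, cylinders or paraboloids.

*Keywords: Euler equations, Navier–Stokes equations, Beltrami fields, Clebsch potentials*

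## 1. Introduction

The steady Euler equations

$$\nabla\times\big(v\times(\nabla\times v)\big)=0,\qquad \nabla\cdot v=0 \tag{1.1}$$

hold for every Trkalian field, $\nabla\times v=v$. Baldwin and Townsend [1] determined the complex Trkalian fields of the form

$$c=e^{ig}\nabla F \tag{1.2}$$

with $g$ real: $g$ is a Cartesian coordinate or a spherical radius. Later work allows a variable factor between velocity and vorticity [2–4], but keeps the two parallel. Here we remove that restriction.

Write $\xi=\nabla\times c$ and $v_\varphi=\mathrm{Re}(e^{i\varphi}c)$. Dot products are complex bilinear. We call a smooth $c$ a **complex Euler field** if:

1. $v_\varphi$ solves (1.1) for every real constant $\varphi$;
2. $c\cdot\xi=0$, as holds for (1.2) with any real or complex $g$;
3. the helicity $h=v_\varphi\cdot\nabla\times v_\varphi$ is nonzero on a dense set.

The fields of [1] are of this kind. They also satisfy the Helmholtz equation, and they are tangent to the surfaces $g=\text{const}$. Either property alone permits a complete classification.

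**Theorem 1.** *Let $c$ be a complex Euler field with $\Delta c+\lambda c=0$, where $\lambda$ is a real constant. Near each point of a dense open set, in suitable Cartesian coordinates, $c$ belongs to one of the following classes. Conversely, every field listed satisfies the hypotheses.*

| Class | $c$ | $\lambda$ |
|---|---|---|
| H1 | $e^{i\kappa z}\nabla F(x+iy)$ | $\kappa^2$ |
| H2 | $e^{i\kappa R}\nabla F(s)$ | $\kappa^2$ |
| H3 | $e^{i\kappa z}q(ax+iby)\,(-ib,a,0)$ | $\kappa^2+\mu$ |
| H4 | the curl of a field H3 | $\kappa^2+\mu\neq0$ |
| H5 | $F(x+iy)\,\hat z+i\kappa\nabla F(x+iy)$ | $0$ |
| H6 | $Z(z)\,u$, with $Z''=-\lambda Z$ and $\mathrm{Im}(\bar ZZ')\ne0$ | any |
| H7 | $(k\,u\cdot\mathbf x+\alpha)\hat z+((k-1)z+\beta)u$, with $k$ real and $\mathrm{Im}\,\beta\neq0$ | $0$ |

*Here $\kappa\ne0$ and $\mu$ are real, $\alpha,\beta$ are complex, and $a,b>0$ satisfy $a^2-b^2=1$. The function $F$ is holomorphic and nonconstant, and $q\not\equiv0$ solves $q''=-\mu q$. The vector $u=(u_1,u_2,0)$ is constant, with $u\times\bar u\ne0$. In H2, an arbitrary holomorphic function $\eta$ defines $s(\mathbf x)$ and $R(\mathbf x)$ through*

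$$\ell(s)\cdot\mathbf x=\eta(s),\quad R=\tfrac12\big(\ell'(s)\cdot\mathbf x-\eta'(s)\big)\ne0,\quad \ell(s)=\big(1-s^2,\,i(1+s^2),\,2s\big). \tag{1.3}$$

**Theorem 2.** *Let $c=e^{ig}\nabla F$ be a complex Euler field with $g$ real and $c\cdot\nabla g=0$. Near each point of a dense open set, up to a Euclidean isometry and an additive constant in $F$, the pair $(g,F)$ belongs to one of the following classes. Conversely, every pair listed satisfies the hypotheses.*

| Class | $g$ is a function of | $F$ |
|---|---|---|
| T1 | $z$ | nonconstant, holomorphic in $x+iy$ |
| T2 | $r$ | nonconstant, holomorphic in $(x+iy)/(r+z)$ |
| T3 | $z$ | $\alpha x+\beta y$, with $\mathrm{Im}(\bar\alpha\beta)\ne0$ |
| T4 | $\rho$ | $\alpha\theta+\beta z$, with $\mathrm{Im}(\bar\alpha\beta)\ne0$ |
| T5 | $\rho^2-2bz$ | $\alpha\,(z+b\log(x+iy))$, with $b$ real and $\alpha b\ne0$ |

*Here $r=|\mathbf x|$, and $(\rho,\theta,z)$ are cylindrical coordinates. The profile of $g$ is any smooth function with nonzero derivative.*

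Section 2 reduces the Euler equations to conditions on $c$. Section 3 proves Theorem 1 by showing that the complex vorticity is not stretched, which constrains the directions of $c$ and $\xi$. Section 4 proves Theorem 2 with the method of [1]: the potentials serve as coordinates, and the resulting metric must be flat. Section 5 gives examples and global consequences, section 6 compares the results with earlier work, and section 7 concludes. Two elementary propositions are proved in the Appendix.

## 2. Hydrodynamics and the Complex Euler Field

For any complex field,

$$4\,v_\varphi\times(\nabla\times v_\varphi)=e^{2i\varphi}c\times\xi+e^{-2i\varphi}\bar c\times\bar\xi+(\bar c\times\xi+c\times\bar\xi). \tag{2.1}$$

Separating the harmonics in $\varphi$, we see that all the $v_\varphi$ solve (1.1) exactly when

$$\nabla\cdot c=0,\qquad \nabla\times(c\times\xi)=0, \tag{2.2}$$

and

$$d\Omega=0,\qquad \Omega=(\bar c\times\xi+c\times\bar\xi)\cdot d\mathbf x. \tag{2.3}$$

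When $c\cdot\xi=0$, the helicity does not depend on $\varphi$:

$$h=\tfrac12\mathrm{Re}(\bar c\cdot\xi). \tag{2.4}$$

Isometries and multiplication by nonzero complex constants preserve the class of complex Euler fields.

For a solenoidal field, the Helmholtz equation reads

$$\nabla\times\xi=\lambda c. \tag{2.5}$$

If it holds, $e^{-\lambda\nu t}v_\varphi$ solves the Navier–Stokes equations with viscosity $\nu$. Indeed, the time derivative cancels the viscous term, and the convective term is a gradient.

If (1.2) is Trkalian and nonzero, then $h=|c|^2/2$ and (2.5) holds with $\lambda=1$. Also $c=\xi=i\nabla g\times c$, so $c\cdot\nabla g=0$. The fields of [1] therefore fall under both theorems.

## 3. Solution in the Helmholtz Case

A solution of the Helmholtz equation is real analytic. We extend $c$ holomorphically to a neighbourhood of a real point in $\mathbb C^3$, where all identities free of complex conjugation remain valid. We work locally, away from the zeros of finitely many analytic functions that do not vanish identically. In particular, $c$, $\xi$ and $h$ are nonzero.

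**1. The vorticity is not stretched.** Equation (2.2) gives $(\xi\cdot\nabla)c=(c\cdot\nabla)\xi$. On the other hand,

$$0=\nabla(c\cdot\xi)=(\xi\cdot\nabla)c+(c\cdot\nabla)\xi+\xi\times\xi+c\times\lambda c .$$

Hence

$$(\xi\cdot\nabla)c=0,\qquad (c\cdot\nabla)\xi=0. \tag{3.1}$$

Since $\xi\cdot\partial_jc$ is the $j$th component of $(\xi\cdot\nabla)c+\xi\times(\nabla\times c)$, we also have

$$\xi\cdot dc=0. \tag{3.2}$$

**2. Either $c$ and $\xi$ are parallel, or one of them has constant direction.** Suppose not. After a rotation, write $c=c_3\,(s,\sigma,1)$ with $c_3\ne0$ and $ds\neq0$. From $c\cdot\xi=0$ and (3.2),

$$\xi_3=-s\xi_1-\sigma\xi_2,\qquad \xi_1\,ds+\xi_2\,d\sigma=0 .$$

Thus $\xi_2\ne0$, $\sigma$ is a function of $s$, and

$$c=c_3\,\gamma(s),\quad \xi=\xi_2\,\delta(s),\quad \gamma=(s,\sigma,1),\quad \delta=\gamma\times\gamma'=(-\sigma',1,s\sigma'-\sigma).$$

One computes $\delta\times\delta'=\sigma''\gamma$. Here $\sigma''\neq0$, because the direction of $\xi$ varies. The components of (3.1) give

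$$\delta\cdot\nabla c_3=\gamma\cdot\nabla\xi_2=0,\qquad \gamma\cdot\nabla s=\delta\cdot\nabla s=0. \tag{3.3}$$

So $\nabla s$ is parallel to $w(s)=\gamma\times\delta$, which is nonzero by assumption. The gradient of $w(s)\cdot\mathbf x$ is then parallel to $\nabla s$. Therefore $w\cdot\mathbf x=\eta(s)$ for some function $\eta$, and $w=(\eta'-w'\cdot\mathbf x)\nabla s$. Since $c\times\xi=c_3\xi_2\,w$ is a gradient, the product

$$c_3\,\xi_2\,(\eta'-w'\cdot\mathbf x)$$

is a nonzero constant on each plane $s=\text{const}$.

Parametrize such a plane by $\mathbf x=\mathbf x_0+t_1\gamma+t_2\delta$. By (3.3), $c_3$ depends only on $t_1$, and $\xi_2$ only on $t_2$. Using $w'\cdot\gamma=-w\cdot\gamma'$ and $w'\cdot\delta=-w\cdot\delta'$, we find

$$\eta'-w'\cdot\mathbf x=\text{const}-(\delta\cdot\delta)\,t_1+\sigma''(\gamma\cdot\gamma)\,t_2 .$$

This must be a function of $t_1$ times a function of $t_2$, which forces $(\gamma\cdot\gamma)(\delta\cdot\delta)\equiv0$.

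If $\gamma\cdot\gamma\equiv0$, then $w=\gamma\times(\gamma\times\gamma')=0$. If $\delta\cdot\delta\equiv0$, then $\sigma''w=(\delta\times\delta')\times\delta=0$. Both contradict $w\neq0$, which proves the claim.

**3. The remaining cases.** Call a vector *null* if its square vanishes. If $c$ has a constant null direction, then $\nabla\cdot c=0$ gives $\xi$ the same direction. The following three cases are therefore exhaustive. In each we impose (2.3).

**The case A: $\xi=fc$, and the direction of $c$ varies.**

Since $c\cdot\xi=0$, the field $c$ is null. Write $c=\varrho\,\ell(s)$ with $ds\ne0$. The curve $\ell$ of (1.3) satisfies

$$\ell\cdot\ell=\ell\cdot\ell'=0,\qquad \ell\times\ell'=2i\ell,\qquad |\ell|^2=2(1+|s|^2)^2 .$$

Equation (3.1) gives $\ell\cdot\nabla\varrho=\ell\cdot\nabla s=0$, and $\nabla\cdot c=0$ then gives $\ell'\cdot\nabla s=0$. Hence $\nabla s$ is parallel to $\ell$. As in step 2, it follows that $\ell(s)\cdot\mathbf x=\eta(s)$ with $\eta$ holomorphic. Differentiating (1.3),

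$$\nabla s=-\frac{\ell}{2R},\qquad \nabla R=\tfrac12\ell'+(\text{a multiple of }\ell),\qquad \nabla R\times\nabla s=-i\nabla s. \tag{3.4}$$

The functions $s$ and $R$ are independent first integrals of $\ell\cdot\nabla$. Therefore

$$c=\Gamma(s,R)\nabla s,\qquad f=-i\,\Gamma_R/\Gamma, \tag{3.5}$$

with $\Gamma$ holomorphic.

At real points, introduce the real unit vector $n=-i\,\bar\ell\times\ell/|\ell|^2$. It satisfies $n\cdot\ell=0$ and $n\cdot\ell'=2$. Thus $\ell\cdot dn=-2\,ds$, and

$$dn=\frac{\bar\ell\,(\ell\cdot d\mathbf x)}{R\,|\ell|^2}+\frac{\ell\,(\bar\ell\cdot d\mathbf x)}{\bar R\,|\ell|^2}. \tag{3.6}$$

If $n$ is normal to a family of surfaces, $dn$ is symmetric on $n^\perp$, and (3.6) shows that $R$ is real. In that event (3.4) gives $\nabla R=n$, and (3.6) gives $d(\mathbf x-Rn)=0$. So $|R|$ is the distance from a fixed point, and $s$ is a stereographic coordinate.

From (3.5),

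$$\Omega=-2\,(\mathrm{Im}f)\,|c|^2\,n\cdot d\mathbf x=\big(\Gamma_R\bar\Gamma+\Gamma\,\overline{\Gamma_R}\big)\frac{(1+|s|^2)^2}{2|R|^2}\;n\cdot d\mathbf x .$$

Suppose $\mathrm{Im}f\not\equiv0$. Then (2.3) makes $n$ parallel to a gradient, so $R$ is real and $n\cdot d\mathbf x=dR$. The coefficient of $dR$ in the closed form $\Omega$ depends on $R$ alone. At fixed $R$, therefore, $\Gamma_R\bar\Gamma+\Gamma\,\overline{\Gamma_R}$ is a nonzero multiple of $(1+|s|^2)^{-2}$. Proposition 1 of the Appendix excludes this.

So $f$ is real. Equation (2.5) becomes $\nabla f\times c+f^2c=\lambda c$. The real part of its product with $\bar c$ gives $f^2=\lambda$. Hence $f$ is a constant $\kappa$, and $\Gamma=e^{i\kappa R}F'(s)$. This is H2.

**The case B: $\xi$ has a constant null direction.**

Choose axes so that this direction is $m_0=(1,i,0)$, and put $\zeta=x+iy$. Since $c\cdot m_0=0$,

$$c=A\hat z+Bm_0 .$$

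By (3.1), $A$ and $B$ are holomorphic in $\zeta$. The divergence condition gives $A_z=0$, and the Helmholtz equation gives $\lambda A=0$ and $B_{zz}=-\lambda B$. With $\omega=A'-B_z$, we find

$$\xi=i\omega\,m_0,\qquad \Omega=\omega\bar A\,d\zeta+\bar\omega A\,d\bar\zeta-4\,\mathrm{Re}(\bar\omega B)\,dz. \tag{3.7}$$

Suppose first that $A\equiv0$. Then $\Omega=2(|B|^2)_z\,dz$, which is closed exactly when $(\bar BB_\zeta)_z=0$. If $B_\zeta\equiv0$, we have H6. Otherwise Proposition 2 gives $B=e^{i\vartheta(z)}F'(\zeta)$ with $\vartheta$ real. The equation $B_{zz}=-\lambda B$ makes $\vartheta$ linear, and we have H1.

Now suppose $A\not\equiv0$. Then $\lambda=0$, $B$ is linear in $z$, and $\omega=\omega(\zeta)$. The $d\zeta\wedge d\bar\zeta$ component of (2.3) says that the holomorphic function $A'/\omega$ is real, so it is a constant $k$. Hence $B=B_0(\zeta)+(k-1)z\,\omega$. The other components say that

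$$(k-1)|\omega|^2\quad\text{and}\quad \mathrm{Re}(\bar\omega B_0)\quad\text{are constant.}$$

If $\omega$ is constant, so is $B_0$, and we have H7 with $u=\omega m_0$.

If $\omega$ is not constant, then $k=1$, and differentiating the second condition gives $\overline{B_0/\omega}=-B_0'/\omega'$. The left side is antiholomorphic and the right side is holomorphic. So $B_0/\omega$ is constant, and the same equation shows that it is imaginary. This is H5.

**The case C: $c$ or $\xi$ is parallel to a constant vector $e$ with $e\cdot e=1$.**

If $e$ were real, $c\cdot\xi=0$ would give $\bar c\cdot\xi=0$, and hence $h=0$. So $e$ has nonzero, orthogonal real and imaginary parts. We may choose axes in which

$$e=(-ib,a,0),\qquad a,b>0,\qquad a^2-b^2=1.$$

Put $\zeta=ax+iby$, $m=\nabla\zeta$ and $C=a^2+b^2>1$. Then $e\cdot\nabla=-2iab\,\partial_{\bar\zeta}$. For any $\Phi(\zeta,z)$ holomorphic in $\zeta$,

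$$\nabla\Phi\times e=\Phi_\zeta\hat z-\Phi_zm,\qquad \bar e\times(\nabla\Phi\times e)=\Phi_\zeta\,\bar m+C\,\Phi_z\hat z, \tag{3.8}$$

and $\Delta\Phi=\Phi_{\zeta\zeta}+\Phi_{zz}$.

*(i) Suppose $c=\Phi e$.* The divergence condition makes $\Phi$ holomorphic in $\zeta$. With $K=\bar\Phi\Phi_\zeta$, equation (3.8) gives

$$\Omega=K\,d\bar\zeta+\bar K\,d\zeta+C\,(|\Phi|^2)_z\,dz. \tag{3.9}$$

This form is closed exactly when $\bar\Phi\Phi_{\zeta\zeta}$ is real and $K_z=C\bar K_z$. Since $C>1$, the second condition means $K_z=0$.

If $\Phi_\zeta\equiv0$, we have H6. Otherwise Proposition 2 gives $\Phi=e^{i\vartheta(z)}q(\zeta)$. The holomorphic function $q''/q$ is real, so it is a constant $-\mu$. The Helmholtz equation becomes $i\vartheta''-\vartheta'^2=\mu-\lambda$. Thus $\vartheta'$ is a constant $\kappa$, and we have H3.

*(ii) Suppose $\xi=\omega e$.* The field $c$ is solenoidal, orthogonal to $e$ and, by (3.1), constant along $e$. It therefore has a stream function $\Phi(\zeta,z)$, with $c=\nabla\Phi\times e$ and $\omega=-\Delta\Phi$. Equation (2.5) says that $\omega-\lambda\Phi$ is constant.

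If $\lambda\neq0$, absorb this constant into $\Phi$. Then $\Omega$ is $-\lambda$ times the form (3.9), so $\Phi$ is as in (i). We obtain H4 or H6.

If $\lambda=0$, divide $c$ by the constant $\omega$. By (3.8),

$$-\Omega=\Phi_\zeta\,d\bar\zeta+\overline{\Phi_\zeta}\,d\zeta+2C\,\mathrm{Re}(\Phi_z)\,dz .$$

This is closed exactly when $\Phi_{\zeta\zeta}$ is real and $\Phi_{\zeta z}=C\,\overline{\Phi_{\zeta z}}$. Hence $\Phi_{\zeta z}=0$, $\Phi_{\zeta\zeta}=-k$ and $\Phi_{zz}=k-1$, for a real constant $k$. Restoring the factor $\omega$ gives H7 with $u=-\omega m$.

**4. The converse.** The fields H1 and H2 are null and satisfy $\xi=\kappa c$, by (3.7) and (3.4).

For H3, H4 and H5, the conditions found above are equivalent to (2.3), and the linear equations hold by construction. The product $c\times\xi$ is the gradient of $\Phi^2/2$, $-\lambda\Phi^2/2$ and $F^2/2$ respectively.

For H6 and H7, the vorticity is $Z'\hat z\times u$ and $u\times\hat z$ respectively, and (2.2), (2.3) and (2.5) follow by substitution.

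In every class $c\cdot\xi=0$. With $S=\tfrac i2\,\hat z\cdot(u\times\bar u)$, which is real, the helicities are:

| H1, H2 | H3 | H4 | H5 | H6 | H7 |
|---|---|---|---|---|---|
| $\tfrac12\kappa\lvert c\rvert^2$ | $ab\kappa\lvert q\rvert^2$ | $\lambda ab\kappa\lvert q\rvert^2$ | $\kappa\lvert F'\rvert^2$ | $S\,\mathrm{Im}(\bar ZZ')$ | $S\,\mathrm{Im}\,\beta$ |

These give the nondegeneracy conditions in the statement. Theorem 1 is proved.

## 4. Solution in the Transverse Case

Let $c=e^{ig}\nabla F$, with $g$ real, $F=F_1+iF_2$ and $\nabla g\cdot\nabla F=0$. Only smoothness is assumed. It suffices to show that every open set contains a smaller one on which one of T1–T5 holds, so we may shrink the domain freely.

Here $\xi=ie^{ig}\nabla g\times\nabla F$, and

$$c\times\xi=ie^{2ig}(\nabla F\cdot\nabla F)\nabla g,\qquad \Omega=0,\qquad h=\nabla g\cdot(\nabla F_1\times\nabla F_2).$$

The problem is thus to solve

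$$\nabla g\cdot\nabla F=0,\qquad \Delta F=0,\qquad \nabla F\cdot\nabla F=P(g), \tag{4.1}$$

for some complex function $P$, with $(g,F_1,F_2)$ a coordinate system. The pairs T1–T5 satisfy (4.1), with $P$ equal to $0$, $0$, $\alpha^2+\beta^2$, $\alpha^2/\rho^2+\beta^2$ and $\alpha^2$ respectively. This proves the converse statement.

**1. The metric.** Call the level surfaces of $g$ the *leaves*. The first equation in (4.1) gives

$$d\mathbf x\cdot d\mathbf x=N^2dg^2+\mathrm I,$$

where $N=1/|\nabla g|$ and the leaf metric $\mathrm I$ is a quadratic form in $dF_1,dF_2$. The second equation becomes

$$\mathrm{div}_{\mathrm I}(N\,\mathrm{grad}_{\mathrm I}F)=0. \tag{4.2}$$

Let $T=\partial/\partial g$ at fixed $F$. This field is normal to the leaves and has length $N$. The standard formulas for a normal variation of surfaces in Euclidean space are

$$\mathcal L_T\,\mathrm I=-2N\,\mathrm{II},\qquad \mathcal L_T\,\mathrm{II}=\mathrm{Hess}_{\mathrm I}N-N\,\mathrm{II}\;\mathrm I^{-1}\,\mathrm{II}, \tag{4.3}$$

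where $\mathrm{II}$ is the second fundamental form.

If $P\equiv0$, then $\mathrm I$ is a multiple of $dF_1^2+dF_2^2$, and (4.2) gives $N=N(g)$. The leaves are then parallel surfaces, and by (4.3) they are totally umbilic. So they are parallel planes or concentric spheres. Since $F$ is conformal on each leaf and constant along the normals, we have T1 or T2, after a reflection if necessary.

From now on $P\neq0$. Write $P=Qe^{2i\chi}$, with $Q(g)$ and $\chi(g)$ real, and put $X+iY=e^{-i\chi}F$. On each leaf, the third equation in (4.1) says

$$\mathrm I=E\,dX^2+G\,dY^2,\qquad 1/E-1/G=Q .$$

Equation (4.2) says that $N\sqrt{E/G}$ is independent of $Y$ and that $N\sqrt{G/E}$ is independent of $X$. Denote their reciprocals by $U(X,g)>0$ and $V(Y,g)>0$. Then

$$N^2=\frac1{UV},\qquad E=\frac{U-V}{QU},\qquad G=\frac{U-V}{QV}. \tag{4.4}$$

We allow either sign of $Q$. Replacing $(Q,\chi)$ by $(-Q,\chi+\pi/2)$ exchanges the roles of $U$ and $V$.

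**2. One curvature equation.** Put $k=\chi'(g)$, and let a dot denote $T$. In the coordinates $(g,X,Y)$,

$$T=\partial_g+k(Y\partial_X-X\partial_Y),\qquad \dot U=U_g+kYU_X,\qquad \dot V=V_g-kXV_Y. \tag{4.5}$$

Set $J=G-E=QEG=(U-V)^2/(QUV)$. The first formula in (4.3) gives

$$\mathrm{II}_{XX}=-\frac{\dot E}{2N},\qquad \mathrm{II}_{YY}=-\frac{\dot G}{2N},\qquad \mathrm{II}_{XY}=\frac{kJ}{2N}.$$

The $XY$ component of the second formula is

$$T(\mathrm{II}_{XY})+k(\mathrm{II}_{XX}-\mathrm{II}_{YY})+N\,\mathrm{II}_{XY}\Big(\frac{\mathrm{II}_{XX}}E+\frac{\mathrm{II}_{YY}}G\Big)=N_{XY}-\frac{E_YN_X}{2E}-\frac{G_XN_Y}{2G}.$$

Using $EG=J/Q$ on the left and (4.4) on the right, this becomes

$$\frac J{2N}\Big[k'+k\Big(\frac{3\dot J}{2J}-\frac{\dot N}N+\frac{Q'}{2Q}\Big)\Big]=\frac{N\,U_XV_Y}{2UV}.$$

Substituting for $J$ and $N$, we obtain

$$\Big(k'-\frac{kQ'}Q\Big)UV(U-V)+k\Big[V(2U+V)\dot U-U(U+2V)\dot V\Big]=\frac{Q\,U_XV_Y}{U-V}. \tag{4.6}$$

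Fix a leaf. By (4.5), the left side of (4.6) is a finite sum of products of a function of $X$ and a function of $Y$. If $U_XV_Y\ne0$ at some point, we can use $U,V$ as coordinates there and divide by $QU_XV_Y$. This expresses $1/(U-V)$ as such a sum, contrary to Proposition 1. Hence

$$U_XV_Y\equiv0. \tag{4.7}$$

After shrinking the domain, and exchanging $U$ and $V$ if necessary, two cases remain.

**The case A: $U_X\equiv V_Y\equiv0$.**

In the coordinates $(g,F_1,F_2)$, all metric coefficients depend on $g$ alone. So $\partial/\partial F_1$ and $\partial/\partial F_2$ are independent commuting Killing fields. In Euclidean space, their span is generated by two translations, or by a rotation and the translation along its axis.

The leaves are the orbits. The function $F$ has constant derivatives along these Killing fields and zero normal derivative. This gives T3 or T4.

**The case B: $U_X\neq0$ and $V_Y\equiv0$.**

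The coefficient of $Y$ in (4.6) is $k^2V(2U+V)U_X$, so $k=0$. After removing a constant phase, $F=X+iY$. The metric is now diagonal and independent of $Y$. Thus $\partial_Y=G\nabla Y$ is a Killing field normal to a family of surfaces, so it is a translation or a rotation.

By (4.4), $U=V(1+QG)$. A translation has constant $G$, which would give $U_X=0$. So $\partial_Y$ is a rotation, and we may take $Y=a\theta$ and $G=\rho^2/a^2$, with $a\neq0$. The condition $U_X\ne0$ says that $(\rho,g)$ are coordinates in the meridian plane.

The function $X$ is harmonic and axisymmetric. Define its stream function by $\psi_\rho=\rho X_z$ and $\psi_z=-\rho X_\rho$. Then $g$ is a function of $\psi$, and

$$\psi_{\rho\rho}-\psi_\rho/\rho+\psi_{zz}=0,\qquad |\nabla\psi|^2=a^2+Q\rho^2. \tag{4.8}$$

Use $\tau=\rho^2$ and $\psi$ as coordinates, and let primes now denote $d/d\psi$. Put

$$\sigma=\psi_\rho/\rho,\qquad W=\psi_z^2=a^2+\tau(Q-\sigma^2).$$

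Then $\partial_\rho=\rho(2\partial_\tau+\sigma\partial_\psi)$ and $\psi_{zz}=W_\psi/2$. The first equation in (4.8) reduces to $4\sigma_\tau+Q'=0$, so

$$\sigma=\sigma_0(\psi)-\tfrac14Q'\tau .$$

The identity $\psi_{z\rho}=\psi_{\rho z}$ gives $2W_\tau+\sigma W_\psi=2\sigma_\psi W$, that is,

$$(a^2+Q\tau)\,\sigma_\psi=Q-\sigma^2+\tau\sigma Q'.$$

The coefficients of $\tau^2$, $\tau$ and $1$ yield

$$4QQ''=5Q'^2,\qquad Q\sigma_0'-\tfrac14a^2Q''=\tfrac32\sigma_0Q',\qquad a^2\sigma_0'+\sigma_0^2=Q. \tag{4.9}$$

Suppose $Q'\neq0$ on an interval. After a shift of $\psi$, the first equation gives $Q=C_1\psi^{-4}$ with $C_1\ne0$. The second then gives $\sigma_0=a^2\psi^{-1}+C_2\psi^{-6}$. The third becomes

$$C_2^2\,\psi^{-12}-4a^2C_2\,\psi^{-7}=C_1\psi^{-4},$$

which is impossible.

So $Q$ is constant. By (4.9), $\sigma=\sigma_0$ is constant with $\sigma_0^2=Q$, and hence $W=a^2$. Integrating,

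$$F=\sigma_0z\pm a\ln\rho+ia\theta,\qquad \psi=\tfrac12\sigma_0\rho^2\mp az .$$

With $b=\pm a/\sigma_0$, and the reflection $\theta\to-\theta$ for the lower sign, this is T5. Theorem 2 is proved.

## 5. Examples and Global Solutions

**A viscous flow without continuous symmetry.** In H3 take $q=\cos$, so that $\mu=1$. The real part of $c$ has $v_3=0$ and

$$\begin{aligned}v_1&=b\,(\sin\kappa z\,\cos ax\,\cosh by-\cos\kappa z\,\sin ax\,\sinh by),\\ v_2&=a\,(\cos\kappa z\,\cos ax\,\cosh by+\sin\kappa z\,\sin ax\,\sinh by).\end{aligned} \tag{5.1}$$

It is a steady Euler flow with pressure $-\tfrac14(a^2\cosh2by+b^2\cos2ax)$, and $e^{-(1+\kappa^2)\nu t}v$ solves the Navier–Stokes equations. It is not Beltrami, because the terms of frequency $\pm2\kappa$ in $z$ in (2.1) do not vanish.

To see that it has no continuous symmetry, write $v=\sum_{j=1}^4\mathbf v_je^{i\mathbf k_j\cdot\mathbf x}$. The amplitudes are nonzero. The wave vectors are $\pm m+\kappa\hat z$ and $\pm\bar m-\kappa\hat z$, and they span $\mathbb C^3$. If a Killing field $\mathbf p\times\mathbf x+\mathbf d$ commutes with $v$, then for each $j$

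$$i\,\mathbf k_j\cdot(\mathbf p\times\mathbf x+\mathbf d)\,\mathbf v_j=\mathbf p\times\mathbf v_j .$$

The terms linear in $\mathbf x$ give $\mathbf p=0$, and the constant terms then give $\mathbf d=0$.

The same arguments apply to the curl of (5.1), which comes from H4 and has three nonzero components. For $\mu\neq0$, the fields H4 have the form (1.2) with a real phase:

$$g=\frac{\lambda z}\kappa,\qquad F=\frac{i\kappa}\mu\,e^{-i\mu z/\kappa}\,q'(ax+iby).$$

Thus the representation used in [1] already carries non-Beltrami flows without continuous symmetry.

**The paraboloidal flows.** Taking $\alpha=1$ in T5 gives

$$v=\cos g\,\Big(\hat z+\frac b\rho\,\hat\rho\Big)-\sin g\;\frac b\rho\,\hat\theta,\qquad g=g(\rho^2-2bz).$$

For every profile $g$, the pressure is $-b^2/(2\rho^2)$ and the Bernoulli function is $\tfrac12\cos^2g$.

**Corollary.** *A field satisfying the hypotheses of Theorem 1 on all of $\mathbb R^3$ belongs globally to H1 or to one of H3–H7, with $F$ entire. If it is bounded, it is a shear flow H6 with $\lambda>0$.*

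*Proof.* The field $c(\mathbf x)e^{\sqrt\lambda\,x_4}$ is harmonic on $\mathbb R^4$, so $c$ extends to an entire function on $\mathbb C^3$.

Suppose $c$ is locally of class H2. By analytic continuation, $c\times\ell(s)=0$ on the whole complex plane $\Pi_s=\{\ell(s)\cdot\mathbf x=\eta(s)\}$, for all $s$ in a disc. Hence $c=0$ on each line $\Pi_s\cap\Pi_{s'}$ with $s'\ne s$.

For fixed $s$, these lines are distinct, because any three of the vectors $\ell$ are linearly independent. An entire function on $\Pi_s$ that vanishes on uncountably many lines is zero. So $c$ vanishes on every $\Pi_s$, a contradiction.

The other formulas extend to $\mathbb R^3$ by analyticity. The statement about bounded fields follows from the list and Liouville's theorem. ∎

## 6. Earlier Work on Beltrami Fields and Exact Flows

The representation (1.2), and the idea of imposing flatness on the metric of the potentials, are due to Baldwin and Townsend [1]. Their two classes are H1 and the part of H2 with $R$ real. Equivalently, they are T1 and T2 with a linear profile.

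Enciso and Peralta-Salas [2] showed that most nonconstant proportionality factors admit no Beltrami field. Clelland and Klotz [3] showed that, if a factor admits one and has totally umbilic level surfaces, these surfaces are parallel planes or concentric spheres. Their two infinite-dimensional families are the real parts of T1 and T2. Sato and Yamada [4] construct Beltrami fields from a related local representation. These results all assume that velocity and vorticity are parallel.

The family H2 is known in another language. Equation (1.3) goes back to Jacobi, and it describes the harmonic morphisms from domains of $\mathbb R^3$ to surfaces [5]. The associated ray congruences are shear-free [6], and Robinson [7] showed that analytic shear-free congruences carry null Maxwell fields. For example, $\eta=2i\epsilon s$ gives the complex distance $R^2=x^2+y^2+(z-i\epsilon)^2$ used in [8]. The exclusion of H2 in the Corollary parallels the Bernstein theorem of [5].

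The classes H5–H7, T3 and T4 are flows of familiar types. The classes H3 and H4 are a parallel flow and a plane cellular flow of Taylor's kind [9], taken along a complex direction. Other exact viscous solutions built from plane waves or exponentials appear in [10, 11]. Kishimoto and Yoneda [12] proved that real Euler flows with finitely many Fourier modes are essentially two-dimensional or Beltrami. Example (5.1) shows that this alternative fails for complex wave vectors.

Explicit nonsymmetric steady flows were found by Kaiser and Salat [13], and recently, with invariant tori, by Landreman [14]. We have not compared our formulas with every known list of solutions, and we claim no priority for any individual formula.

Real flows with $v\cdot\nabla\times v=0$ have a classical rigidity theory of their own; see [15]. It does not cover the present problem, since our real flows have $h\ne0$.

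To our knowledge, the new results are the two completeness theorems, which assume neither the Beltrami property nor a symmetry.

## 7. Conclusions – Discussion

The Trkalian equation is not needed to classify the flows of Baldwin and Townsend. The Euler and Helmholtz equations suffice, even when the phase is complex. For a real phase, the Euler equations and tangency to its level surfaces also suffice. Neither theorem contains the other: (5.1) is outside Theorem 2, and T5 is outside Theorem 1 because it violates the alternative in step 2 of section 3.

We have not classified the complex Euler fields that satisfy neither hypothesis. Such fields exist. For example, (3.9) shows that $\kappa z$ in H3 may be replaced by any real function of $z$ with nonzero derivative.

## Appendix. Two Facts on Separation of Variables

**Proposition 1.** *On no open set is $1/(U-V)$ a finite sum $\sum A_j(U)B_j(V)$. On no open set is $(1+|s|^2)^{-2}$ a finite sum $\sum A_j(s)\overline{B_j(s)}$ with $A_j,B_j$ holomorphic.*

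**Proof.** In the first case, the functions $U\mapsto1/(U-V)$ would lie in one finite-dimensional space for all $V$ in an interval. But rational functions with distinct poles are linearly independent on every interval.

In the second case, an identity between holomorphic functions of $(s,t)$ that holds for $t=\bar s$ also holds for independent $s$ and $t$. The same argument then applies to the functions $s\mapsto(1+st)^{-2}$. ∎

**Proposition 2.** *Let $\Phi(\zeta,z)$ be real analytic and holomorphic in $\zeta$, with $z$ real. Suppose $(\bar\Phi\Phi_\zeta)_z=0$. Near any point where $\Phi\Phi_\zeta\ne0$, we have $\Phi=e^{i\vartheta(z)}q(\zeta)$ with $\vartheta$ real and $q$ holomorphic.*

**Proof.** The hypothesis reads $\overline{\Phi_z/\Phi}=-\Phi_{\zeta z}/\Phi_\zeta$. One side is antiholomorphic in $\zeta$ and the other is holomorphic, so $\Phi_z/\Phi$ is a function $j(z)$. Then $\Phi_{\zeta z}/\Phi_\zeta=j$ as well, and hence $\bar j=-j$. Integrating in $z$ gives the result. ∎

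## References

**Beltrami fields**

[1] P. R. Baldwin and G. M. Townsend, *Complex Trkalian fields and solutions to Euler's equations for the ideal fluid*, arXiv:chao-dyn/9502012 (1995).

[2] A. Enciso and D. Peralta-Salas, *Beltrami fields with a nonconstant proportionality factor are rare*, Arch. Ration. Mech. Anal. **220** (2016) 243.

[3] J. N. Clelland and T. Klotz, *Beltrami fields with nonconstant proportionality factor*, arXiv:1902.01890.

[4] N. Sato and M. Yamada, *Local representation and construction of Beltrami fields*, arXiv:1809.03136.

**Null fields**

[5] P. Baird and J. C. Wood, *Bernstein theorems for harmonic morphisms from $\mathbb R^3$ and $S^3$*, Math. Ann. **280** (1988) 579.

[6] P. Baird and J. C. Wood, *Harmonic morphisms, conformal foliations and shear-free ray congruences*, arXiv:dg-ga/9603005.

[7] I. Robinson, *Null electromagnetic fields*, J. Math. Phys. **2** (1961) 290.

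[8] G. Kaiser, *Coherent electromagnetic wavelets and their twisting null congruences*, arXiv:1102.0238.

**Exact flows and equilibria**

[9] G. I. Taylor, *On the decay of vortices in a viscous fluid*, Phil. Mag. **46** (1923) 671.

[10] C. R. Ethier and D. A. Steinman, *Exact fully 3D Navier–Stokes solutions for benchmarking*, Int. J. Numer. Methods Fluids **19** (1994) 369.

[11] A. Prugger and J. D. M. Rademacher, *Explicit superposed and forced plane wave generalized Beltrami flows*, arXiv:2003.07824.

[12] N. Kishimoto and T. Yoneda, *Characterization of three-dimensional Euler solutions supported on finitely many Fourier modes*, J. Math. Fluid Mech. **24** (2022).

[13] R. Kaiser and A. Salat, *New classes of three-dimensional ideal-MHD equilibria*, J. Plasma Phys. **57** (1997) 425.

[14] M. Landreman, *Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces*, arXiv:2609.26742.

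[15] A. W. Marris and W. F. Ames, *Addendum: On complex lamellar motions*, Arch. Ration. Mech. Anal. **64** (1977).
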